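\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}

\title{Decomposing graphs into linearly many subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The recently proved Erd\H{o}s--Gallai conjecture says that any $n$-vertex graph can be turned into a forest by removing $O(n)$ edge-disjoint cycles. We extend this from cycles to subdivisions of an arbitrary graph $H$ without isolated vertices: one can always remove $O(n)$ edge-disjoint subdivisions of $H$ so that no subdivision of $H$ remains. The implicit constant does not depend on $H$. This determines, up to an additive $O(n)$, how many subdivisions of $H$ and single edges are needed to decompose an $n$-vertex graph.
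\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph is a collection of subgraphs that uses each edge exactly once. A \emph{subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths. We call these paths \emph{subdivided edges}, and we call the original vertices \emph{branch vertices}. Throughout, $H$ has at least one edge and no isolated vertices. Let $f(n,H)$ be the least number such that every $n$-vertex graph decomposes into at most $f(n,H)$ subdivisions of $H$ and single edges.

The subdivisions of $K_3$ are the cycles, so the assertion $f(n,K_3)=O(n)$ is the conjecture of Erd\H{o}s and Gallai from the 1960s (see \cite{EGP}). The greedy bound of $O(n\log n)$ was improved to $O(n\log\log n)$ by Conlon, Fox and Sudakov \cite{CFS}, and to $O(n\log^\star n)$ by Buci\'c and Montgomery \cite{BM}. The conjecture was proved in 2026, by OpenAI \cite{OpenAI} and by Kim \cite{Kim}.

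For general $H$ there is an obvious lower bound on $f(n,H)$, namely the largest number $\ex(n,TH)$ of edges in an $n$-vertex graph with no subdivision of $H$. Mader \cite{Mader67} showed that this is linear in $n$. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} obtained the right order for cliques, $\ex(n,TK_t)=O(t^2n)$.

Linear upper bounds are known when the subdivisions may share edges. Pyber \cite{Pyber} covered every $n$-vertex graph by $n-1$ cycles and edges. Following the work of Letzter \cite{Letzter} and of Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} on separating path systems, Botler and Naia \cite{BN} conjectured that $O_H(n)$ subdivisions of $H$ and edges suffice to cover, and even to separate, the edges of any $n$-vertex graph. This was confirmed by Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete \cite{KPSTT}. The two lines of work leave the following question.

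\begin{question}\label{q:main}
Is $f(n,H)=O_H(n)$ for every $H$?
\end{question}

We do not know of a place where this is stated as a conjecture. To our knowledge it was open already for $H=K_4$, where a greedy argument gives $O(n\log n)$ and one would expect the method of \cite{BM} to give $O(n\log^\star n)$.

The starting point for results of this type is a theorem of Lov\'asz.

\begin{theorem}[\cite{Lovasz}]\label{thm:lovasz}
Every graph on $m$ vertices decomposes into at most $m/2$ paths and cycles.
\end{theorem}

We use it in the following form, which also appears in \cite{BM}.

\begin{corollary}\label{cor:lovasz}
Every graph on $m$ vertices decomposes into paths so that each vertex is an end of at most two of them. In particular, there are at most $m$ paths.
\end{corollary}

\begin{proof}
Join a new vertex to all vertices of even degree, and apply Theorem~\ref{thm:lovasz}. Each old vertex now has odd degree, so it is an end of an odd number of paths. As there are at most $(m+1)/2$ paths and cycles, there are no cycles, and each old vertex is an end of exactly one path. Deleting the new vertex creates at most one more end at each old vertex.
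\end{proof}

Our main result answers Question~\ref{q:main} with a bound that is uniform in $H$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $H$, every $n$-vertex graph contains at most $Cn$ edge-disjoint subdivisions of $H$ whose removal leaves no subdivision of $H$. Consequently,
\[
\ex(n,TH)\le f(n,H)\le \ex(n,TH)+Cn .
\]
\end{theorem}

The bound $Cn$ is best possible up to the constant: for fixed $H$, the complete graph $K_n$ requires $(1/2-o(1))n$ subdivisions. If $H$ is connected and $n\ge |H|\ge3$, then disjoint cliques of order $|H|-1$ show that $\ex(n,TH)\ge(|H|-2)n/4$. For such $H$ the theorem therefore gives $f(n,H)=(1+O(1/|H|))\ex(n,TH)$. In particular, $f(n,K_t)=O(t^2n)$.

The proof is built on the method that Letzter \cite{Letzter} used for separating path systems, which develops ideas of Buci\'c and Montgomery \cite{BM} and Tomon \cite{Tomon}. One splits the graph into sublinear expanders whose vertex sets barely overlap, and completes prescribed structures in each expander through a random set of vertices. Our induction uses two further devices: identifying pairs of vertices that lie in a common expander, and working at a scale where the total order of the expanders stops growing. We recall both from \cite{OpenAI} and claim no credit for them. We have not compared our argument with \cite{OpenAI,Kim} in detail, and there may be more overlap in the case $H=K_3$. No result from either paper is used.

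Section~\ref{sec:overview} sketches the proof and describes the layout of the paper.

\section{Proof overview}\label{sec:overview}

\subsection{A general strategy}

By Corollary~\ref{cor:lovasz}, an $n$-vertex graph decomposes into at most $n$ paths. Any path could serve as a subdivided edge in a subdivision of $H$. So we would like to set some edges aside, decompose the others into paths, and build the rest of a subdivision around each path from the reserved edges. This requires a well-connected set of vertices that the path avoids. It also requires a cheap way to dispose of the reserved edges that end up unused.

\subsection{Expanders}

Both requirements can be met in a robust expander. After a random colouring of its vertices with $T$ colours, many pairs of vertices can be joined edge-disjointly through any one colour class. Paths routed through different classes are automatically internally disjoint. When $T$ is large, the reserved edges lie mostly inside a small set of vertices, where a crude bound suffices to decompose them.

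A general graph splits into robust expanders and a much sparser remainder, and the remainder can be split again. Iterating as in \cite{BM,Letzter} costs $O(n)$ per round, and the number of rounds is unbounded. We avoid this loss by induction on $n$.

\subsection{Proof sketch}

\paragraph{Step 1: identifying vertices.}
We stop iterating at a round whose expanders have total order $N$, say, where the total order in the next round is at most $2N$. All expanders found so far can be decomposed at cost $O(N)$. We pair up most vertices of the chosen expanders, each pair lying in one expander, and identify each pair in the remaining graph. This removes about $N/2$ vertices, which pays for the $O(N)$ in the induction.

\paragraph{Step 2: undoing the identifications.}
A cycle through an identified vertex can be repaired by a path in the relevant expander. A subdivision whose branch vertex has been split in two cannot be repaired in this way. We therefore record, at each vertex, which original vertex each edge came from. We forbid subdivisions that mix origins at a branch vertex of degree at least $3$. In return we allow cycles that mix origins somewhere, because such a cycle can later be opened up and completed to a subdivision inside an expander.

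\paragraph{Step 3: keeping the repairs small.}
To repair a subgraph we need colours that it does not use, so the subgraph must be small. We show that, after a few long cycles and subdivisions are removed, the graph falls into parts that are small or sparse. The induction hypothesis is applied only to the small parts.

\paragraph{Step 4: large $H$.}
Steps 1--3 need $e(H)$ to be at most polylogarithmic in $n$. For larger $H$ a single round suffices. The difficulty then is to find enough subdivisions that are vertex-disjoint from the paths, and we resolve it by an intermediate value argument.

\subsection{Organisation of the paper}

Section~\ref{sec:lemmas} states four main lemmas and deduces Theorem~\ref{thm:main}. The first lemma is proved in Section~\ref{sec:decompose}. Sections~\ref{sec:ears} and~\ref{sec:random} develop tools for finding subdivisions and for routing paths. The other three lemmas are proved in Sections~\ref{sec:absorb}, \ref{sec:split} and~\ref{sec:large}.

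\subsection{Notation}

We fix $H$ and write $h=e(H)$, so $|H|\le 2h$. All implicit constants are absolute, and \emph{$n$ is large} means that $n$ exceeds an absolute constant. Logarithms are in base $2$. We write $N_G(U)$ for the set of vertices outside $U$ with a neighbour in $U$, $d(v,U)$ for the number of neighbours of $v$ in $U$, and $G[A,B]$ for the bipartite subgraph between disjoint sets $A$ and $B$. The \emph{total order} of a family of graphs is the sum of their numbers of vertices.

We use the following Chernoff bounds for a binomial variable $X$ with mean $\mu$: $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$, $\mathbb P(X\ge2\mu)\le e^{-\mu/3}$, and $\mathbb P(X\ge x)\le2^{-x}$ for $x\ge6\mu$.

\section{Main lemmas}\label{sec:lemmas}

A \emph{ported graph} is a simple graph in which the edges at each vertex are partitioned into classes, called \emph{ports}. Subgraphs inherit the ports. A vertex $v$ is a \emph{switch} of a subgraph $F$ if $F$ has edges in two different ports at $v$. A \emph{piece} is either
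\begin{itemize}
\item a cycle that has a switch, or
\item a subdivision of $H$ that has no switch of degree at least $3$.
\end{itemize}
Define $\cost(G)$ to be the minimum of $a+b/h$ over all decompositions of $G$ into $a$ pieces and $b$ single edges. Note that cost is subadditive over edge-disjoint unions.

An \emph{unfinished piece} is a subgraph $Q$ together with one or more disjoint pairs of vertices of degree $1$ in $Q$, called \emph{gaps}, with the following property. Joining each gap by a new path of length two turns $Q$ into a cycle, or into a subdivision of $H$ in which no vertex of degree at least $3$ is a switch of $Q$. For example, a path is an unfinished piece whose only gap is its pair of ends.

A graph $K$ is an \emph{$(\alpha,s)$-expander} if $|N_{K-F}(U)|\ge\alpha|U|$ whenever $U\subseteq V(K)$ and $F\subseteq E(K)$ satisfy $1\le|U|\le|K|/2$ and $|F|\le s|U|$. It is \emph{nontrivial} if $|K|\ge2$. For $\alpha>0$, a nontrivial expander is connected and has minimum degree greater than $s$. Throughout, we write
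\[
\lambda=(\log n)^{-2}.
\]

The first lemma is a version of the expander decompositions in \cite{BM,Letzter}.

\begin{lemma}\label{lem:decompose}
Let $n$ be large, let $s\ge0$, and let $G$ have at most $n$ vertices. There is a family of edge-disjoint $(\lambda,s)$-expanders in $G$, of total order at most $|G|+4n/\log n$, which covers every vertex and all but at most $6sn\log n$ edges.
\end{lemma}

The second says that robust expanders have linear cost, even if they must also finish many small unfinished pieces.

\begin{lemma}\label{lem:absorb}
Let $n$ be large, let $h\le(\log n)^{1000}$, and let $T\ge(\log n)^{2000}$ be an integer. In a ported graph on $n$ vertices, let $\cK$ be a family of nontrivial $(\lambda,T^{60})$-expanders and let $\cQ$ be a family of unfinished pieces, with all members of $\cK\cup\cQ$ edge-disjoint. Suppose that
\begin{enumerate}
\item[(1)] each $Q\in\cQ$ has at most $T/4$ vertices;
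\item[(2)] each gap lies in the vertex set of some member of $\cK$;
\item[(3)] each vertex lies in a gap of at most $T$ members of $\cQ$.
\end{enumerate}
Then the union of the members of $\cK\cup\cQ$ has cost at most $|\cQ|+400\sum_{K\in\cK}|K|$.
\end{lemma}

The third lets us apply induction to small graphs only.

\begin{lemma}\label{lem:split}
Let $n$ be large, let $h\le(\log n)^{1000}$, and let $\ell\ge(\log n)^{2000}$ be an integer. Every ported graph $G$ on at most $n$ vertices decomposes into
\begin{enumerate}
\item[(1)] at most $e(G)/\ell$ pieces, each of which has no switch or has at most $\ell^4$ vertices, and
\item[(2)] a family $\cB$ with $\sum_{B\in\cB}(|B|-1)\le|G|+4n/\log n$, where each $B\in\cB$ has at least two vertices and satisfies $|B|\le\ell^4$ or $e(B)\le4000h|B|$.
\end{enumerate}
\end{lemma}

The last one handles large $H$.

\begin{lemma}\label{lem:large}
If $n$ is large and $h\ge(\log n)^{1000}$, then every ported graph on $n$ vertices has cost $O(n)$.
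\end{lemma}

We now combine the lemmas. For $x\ge2$ let $\theta(x)=2-(\log x)^{-1/40}$. This function is increasing and takes values in $[1,2)$.

\begin{proposition}\label{prop:main}
There is an absolute constant $A$ such that $\cost(G)\le A\,\theta(n)(n-1)$ for every ported graph $G$ on $n\ge2$ vertices.
\end{proposition}

\begin{proof}
We use induction on $n$. Choose $A\ge8000$ so large that the statement holds when $n$ is not large, and when Lemma~\ref{lem:large} applies. We may thus assume that $n$ is large and $h\le(\log n)^{1000}$.

\paragraph{Choosing a scale.}
Let $k=\lfloor(\log\log n)/20\rfloor$. Define $T_{k+1}=\lceil\log n\rceil^{2000}$, and $T_i=T_{i+1}^{1000}$ for $0\le i\le k$. As $1000^k\le(\log n)^{1/2}$, we have $T_0\le\sqrt n$.

Put $G_0=G$. For $i=1,\dots,k+1$, apply Lemma~\ref{lem:decompose} to $G_{i-1}$ with $s=T_i^{60}$. Let $\cK_i$ be the family of nontrivial expanders obtained, let $n_i\le2n$ be its total order, and let $G_i$ be the spanning subgraph of uncovered edges. Then $e(G_i)\le T_i^{61}n$. Since the expanders, including the trivial ones, cover all vertices, the members of $\cK_i$ cover at least $n_i-4n/\log n$ vertices.

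Set $n_0=n/2^k$, and let $j\ge0$ be minimal with $n_{j+1}\le2n_j$. Such a $j\le k$ exists, as otherwise $n_{k+1}>2n$. By minimality,
\begin{equation}\label{eq:prefix}
n_1+\dots+n_{j+1}\le4n_j .
\end{equation}
Write $d=T_{j+1}^{61}$. Then $e(G_{j+1})\le dn$ and $8d^8\le T_j\le\sqrt n$.

\paragraph{Identifying vertices.}
If $j=0$, let $X=\emptyset$; in this case the present step does nothing. Otherwise, let $X$ be the set of vertices that are covered by $\cK_j$ and have degree at most $d^2$ in $G_{j+1}$. At most $2n/d\le n/\log n$ vertices have larger degree, so $n_j-5n/\log n\le|X|\le n_j$. Partition $X$ into sets $X_K\subseteq V(K)$, for $K\in\cK_j$.

Let $Z_K$ be the set of vertices with more than $d^2$ neighbours in $X_K$, in the graph $G_{j+1}$. Then $Z_K\cap X=\emptyset$, so the graphs $E_K=G_{j+1}[X_K,Z_K]$ are edge-disjoint. Also $d^2|Z_K|\le e(E_K)\le d^2|X_K|$. By Corollary~\ref{cor:lovasz}, $E_K$ decomposes into at most $2|X_K|$ paths, and cutting them gives at most $3|X_K|$ paths of length at most $d^2$. Whenever such a path ends in $Z_K$, detach the edge at that end. This decomposes $E_K$ into at most $6|X_K|$ single edges and at most $3|X_K|$ paths with both ends in $X_K$. We regard these paths as unfinished pieces.

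Let $G'$ be obtained from $G_{j+1}$ by removing the edges of all the graphs $E_K$. In $G'$, every vertex has at most $d^2$ neighbours in each $X_K$. Choose a maximal family of disjoint pairs, each contained in some $X_K$, such that identifying every pair in $G'$ creates no loops or parallel edges. Let $p$ be the number of pairs, and let $\widetilde G$ be the resulting graph on $n-p$ vertices. At the vertex that replaces a pair $\{x,y\}$, keep the ports of $x$ and the ports of $y$ as separate ports.

Suppose that $x\in X_K$ is unpaired. In $\widetilde G$ it has at most $d^2$ neighbours, and each of them has at most $2d^2$ unpaired neighbours in $X_K$. By maximality, every other unpaired vertex of $X_K$ is within distance two of $x$. So $X_K$ has at most $4d^4$ unpaired vertices. Since $|\cK_j|\le2n/T_j^{60}$, at most $n/\log n$ vertices of $X$ are unpaired. As $6n/\log n\le n_0$, we obtain
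\begin{equation}\label{eq:pairs}
n_j\le2p+2n_0 .
\end{equation}
This also holds when $j=0$.

\paragraph{Applying induction.}
Apply Lemma~\ref{lem:split} to $\widetilde G$ with $\ell=d^2$. To each $B\in\cB$ with $|B|\le\ell^4=d^8\le\sqrt n$, apply the induction hypothesis. Decompose every other $B\in\cB$ into single edges, at cost at most $4000|B|\le A(|B|-1)$. This gives a decomposition of $\widetilde G$ in which every piece has no switch or at most $d^8$ vertices. Its cost is at most
\begin{equation}\label{eq:quotient}
\widetilde c:=n/d+A\,\theta(\sqrt n)\,(n-p+4n/\log n).
\end{equation}

Consider the subgraph of $G'$ that corresponds to one of these pieces. If it does not use both vertices of any identified pair, then it is a piece of $G'$. Otherwise, each pair whose two vertices are used is a switch of the piece in $\widetilde G$, and so has degree $2$ there. The subgraph is then an unfinished piece with these pairs as gaps, and it has at most $2d^8$ vertices.

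Let $\cQ$ consist of these unfinished pieces and those obtained from the graphs $E_K$. They are edge-disjoint subgraphs of $G_{j+1}$, each with at most $T_j/4$ vertices. Every gap lies in some $X_K$, so each vertex is in a gap of at most $d^2\le T_j$ of them. Apply Lemma~\ref{lem:absorb} to each $\cK_i$ with $1\le i\le j+1$, taking $T=T_i$, and using the family $\cQ$ for $i=j$ and the empty family otherwise. (If $j=0$, then $\cQ$ is empty.) By \eqref{eq:prefix}, \eqref{eq:pairs} and \eqref{eq:quotient},
\begin{align*}
\cost(G)&\le1600n_j+9|X|+\widetilde c
\le4000p+4000n_0+\widetilde c
\le A\,\theta(\sqrt n)\,n+2An_0 .
\end{align*}
Finally, $\theta(n)-\theta(\sqrt n)\ge(\log n)^{-1/40}/100$, whereas $n_0\le2n(\log n)^{-1/20}$. For large $n$ this gives $\theta(\sqrt n)n+2n_0\le\theta(n)(n-1)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each vertex a single port, so that the pieces are exactly the subdivisions of $H$. Proposition~\ref{prop:main} gives a decomposition into $a$ subdivisions and $b$ edges, where $a+b/h\le2An$. From the graph formed by the $b$ edges, remove a maximal family of edge-disjoint subdivisions of $H$. Each has at least $h$ edges, so we have removed at most $a+b/h\le2An$ subdivisions altogether, and none remains. At most $\ex(n,TH)$ edges are left, which gives the upper bound on $f(n,H)$.
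\end{proof}

\section{Decomposition into expanders}\label{sec:decompose}

\begin{proof}[Proof of Lemma~\ref{lem:decompose}]
We show, by induction on $m=|G|$, that there is a family covering all vertices whose total order is at most $m^{1+4\lambda}$, and which misses at most $3sm^{1+4\lambda}\log m$ edges. This suffices, since $m^{4\lambda}\le2^{4/\log n}\le1+4/\log n\le2$.

If $G$ is an expander, take $\{G\}$. Otherwise, let $U$ and $F$ violate the definition, and write $u=|U|$ and $N=N_{G-F}(U)$. Let $G_1=(G-F)[U\cup N]$, and let $G_2$ be the graph on $V(G)\setminus U$ formed by the remaining edges of $G-F$. Then $|G_2|=m-u$ and $|G_1|\le(1+\lambda)u\le3m/4$. Hence
\[
|G_1|^{1+4\lambda}\le(1+\lambda)(3/4)^{4\lambda}\,um^{4\lambda}\le um^{4\lambda}.
\]
Apply the induction hypothesis to $G_1$ and $G_2$. The total order is at most $um^{4\lambda}+(m-u)m^{4\lambda}=m^{1+4\lambda}$. As $3\log(4/3)>1$, the number of missed edges is at most
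\[
su+3sum^{4\lambda}\log(3m/4)+3s(m-u)m^{4\lambda}\log m\le3sm^{1+4\lambda}\log m.\qedhere
\]
\end{proof}

\section{Finding pieces through a given path}\label{sec:ears}

An \emph{ear} of a subgraph $F$ is a path whose two ends are in $F$, and which has no other vertices and no edges in $F$. Let $H^+$ be the graph formed from five disjoint copies of $H$ by adding six \emph{apex} vertices, each joined to all other vertices. It is $2$-connected, and has at most $16h$ vertices and at most $80h$ edges. We show that any ear of a subdivision of $H^+$ extends to a piece, whatever the ports are.

\begin{lemma}\label{lem:switch}
Let $F$ be a $2$-connected ported graph with a switch, and let $P$ be a path whose interior vertices have degree $2$ in $F$. Then $F$ has a cycle that contains $P$ and has a switch.
\end{lemma}

\begin{proof}
Let $v$ be a switch of $F$. Some cycle $C$ contains $v$ and an edge of $P$, and hence contains all of $P$. If $v$ is a switch of $C$, we are done. Otherwise, let $vu$ be an edge from a port at $v$ that $C$ does not use. Continue from $u$ along a shortest path in $F-v$ to $C-v$. This gives an ear of $C$, with ends $v$ and $z$, say. Both ends have degree at least $3$ in $F$, so one of the two arcs of $C$ between them contains $P$. That arc and the ear form a cycle with a switch at $v$.
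\end{proof}

\begin{lemma}\label{lem:ear}
Let $S$ be a subdivision of $H^+$ in a ported graph, and let $P$ be an ear of $S$ or a subdivided edge of $S$. Then $S\cup P$ contains a piece that contains $P$.
\end{lemma}

\begin{proof}
If $S\cup P$ has a switch, apply Lemma~\ref{lem:switch}. Otherwise, it suffices to find a subdivision of $H$ containing $P$.

We first extend $P$ to a path $P'$ between distinct branch vertices $a$ and $b$. If both ends of $P$ lie on one subdivided edge, extend them along it, away from each other. If not, extend each end that is not a branch vertex along the subdivided edge containing it, choosing the directions so that $a\ne b$.

Mark $a$, $b$, and the ends of the subdivided edges that $P'$ uses wholly or partly. At most four vertices of $H^+$ are marked. So there are a copy of $H$ with no marked vertex, and two unmarked apex vertices $c$ and $c'$. Take the subdivision of this copy in $S$, and pick one of its subdivided edges, say $xy$. Replace it by the path made of the subdivided edges $xc$ and $ca$, then $P'$, and then the subdivided edges $bc'$ and $c'y$.
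\end{proof}

We use two classical results. Mader \cite{Mader72} proved that every graph of average degree at least $4k$ has a $k$-connected subgraph. Thomas and Wollan \cite{TW} proved that every $10k$-connected graph is $k$-linked, meaning that any $k$ disjoint pairs of vertices can be joined by vertex-disjoint paths.

\begin{lemma}\label{lem:long}
Let $k\ge1000h$ be an integer. Every graph with $m\ge1$ vertices and at least $4km$ edges contains a subdivision of $H^+$ with an ear of length $k$.
\end{lemma}

\begin{proof}
Take a $2k$-connected subgraph and a path $P$ of length $k$ in it. Deleting the interior of $P$ leaves a $k$-connected graph. In that graph choose $|H^+|$ branch vertices, including the ends of $P$. For each incidence between a vertex and an edge of $H^+$, choose a neighbour of the corresponding branch vertex, so that all chosen vertices are distinct and are not branch vertices. Without the branch vertices the graph is still $800h$-connected, and hence $80h$-linked. Linking the chosen neighbours in pairs completes the subdivision.
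\end{proof}

\begin{corollary}\label{cor:greedy}
If $n\ge2$, then a ported graph on $m\le n$ vertices has cost at most $5000m\log n$.
\end{corollary}

\begin{proof}
We may assume $m\ge2$. While $e\ge4000hm$ edges remain, Lemmas~\ref{lem:long} and~\ref{lem:ear} give a piece with at least $\lfloor e/4m\rfloor\ge e/8m$ edges, which we remove. This happens at most $16m\ln m+1$ times, and the remaining edges cost at most $4000m$.
\end{proof}

\section{Finding edge-disjoint paths through random vertex sets}\label{sec:random}

The aim of this section is Lemma~\ref{lem:router}, which joins many pairs of vertices of an expander through any class of a random colouring. Similar statements for random sets of constant density appear in \cite{BM,Letzter}, but we need much sparser sets. We first route paths in the whole expander. We use this to find a nearly regular expanding subgraph, and then show that such a subgraph still expands after sampling.

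\subsection{Paths in an expander}

As in \cite{BM,Letzter}, we combine a halving argument with a hypergraph version of Hall's theorem.

\begin{theorem}[Aharoni--Haxell \cite{AH}]\label{thm:AH}
Let $\cH_1,\dots,\cH_k$ be hypergraphs whose edges have at most $r$ elements. Suppose that $\bigcup_{i\in I}\cH_i$ has a matching with more than $r(|I|-1)$ edges, for every nonempty $I\subseteq[k]$. Then there are pairwise disjoint edges $e_i\in\cH_i$, for $i\in[k]$.
\end{theorem}

\begin{lemma}\label{lem:route}
Let $n$ be large, let $0<\alpha\le1/\log n$, let $D\ge1$, and let $K$ be an $(\alpha,s)$-expander on $m\le n$ vertices with $s\ge D\alpha^{-5}$. Consider a list of pairs of distinct vertices in which each vertex occurs at most $D$ times. Then the pairs can be joined by edge-disjoint paths so that each vertex lies on at most $D\alpha^{-6}$ of the paths.
\end{lemma}

\begin{proof}
Put $a=\lceil2/\alpha\rceil$, $g=\lceil\log n\rceil$, $r=8ag+1$ and $b=\lfloor D\alpha^{-6}\rfloor$. Then $r\le49\alpha^{-2}$, so $s\ge4Dr^2$ and $b\ge8Dr^2/\alpha$.

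For the $i$th pair, define a hypergraph $\cH_i$ on $E(K)\cup(V(K)\times[b])$. Its edges are the sets $E(P)\cup\{(v,\phi(v)):v\in V(P)\}$, where $P$ is a path of length at most $4ag$ joining the pair and $\phi:V(P)\to[b]$ is arbitrary. These sets have at most $r$ elements, and disjoint representatives give the required paths.

Suppose that the condition of Theorem~\ref{thm:AH} fails for $I$. The union $Y$ of a maximal matching has at most $r^2|I|$ elements and meets every edge of $\bigcup_{i\in I}\cH_i$. Let $t=|I|/4D$, so $t\le m/8$. Let $F=Y\cap E(K)$, and let $Z$ be the set of vertices $v$ with $\{v\}\times[b]\subseteq Y$. Then $|F|\le st$ and $|Z|\le\alpha t/2$.

In $K'=K-F-Z$, every set $U$ with $t\le|U|\le m/2$ has at least $\alpha|U|/2$ neighbours. So if $|U|\ge t$, then the ball of radius $a$ around $U$ has at least $2|U|$ vertices or more than $m/2$ vertices.

Call a vertex of $K'$ \emph{bad} if the ball of radius $2ag$ around it has at most $m/2$ vertices. Suppose that there are at least $t$ bad vertices. The ball of radius $ag$ around the set of bad vertices then has more than $m/2$ vertices. Split this set into two halves, as evenly as possible. The ball around one half has more than $m/4$ vertices, and increasing the radius by $a$ brings it back above $m/2$. After $g$ such halvings we reach a single bad vertex whose ball of radius $2ag$ has more than $m/2$ vertices, a contradiction.

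So at most $2tD<|I|$ of the pairs indexed by $I$ contain a bad vertex or a vertex of $Z$. Any other such pair is joined in $K'$ by a path of length at most $4ag$. This path gives an edge of $\bigcup_{i\in I}\cH_i$ that misses $Y$, a contradiction.
\end{proof}

\subsection{A subgraph that expands after sampling}

In the rest of this section, $n$ is large, $T\ge(\log n)^{15}$ is an integer, and $\delta=T^{55}$. For a set $S$ of vertices in a graph $J$, write $\sigma(S)=\min\{|S|,|J|-|S|\}$. Say that $J$ is \emph{tidy} if $2\le|J|\le n$, its maximum degree is at most $\delta T$, and at least $\delta\sigma(S)$ edges leave each set $S$. In particular, a tidy graph has minimum degree at least $\delta$.

\begin{lemma}\label{lem:tidy}
Every nontrivial $(\lambda,T^{60})$-expander $K$ on $m\le n$ vertices has a tidy spanning subgraph.
\end{lemma}

\begin{proof}
Identify $V(K)$ with $\mathbb Z_m$. For each $x\in\mathbb Z_m$ and each $i\ge0$ with $2^i<m$, list the pair $\{x,x+2^i\}$ exactly $2\delta$ times. Each vertex occurs at most $D=\delta(\log n)^2$ times.

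If $|S|\le m/2$, then by averaging some $a\in\{0,\dots,m-1\}$ satisfies $|(S+a)\setminus S|\ge|S|/2$. Writing $a$ in binary shows that $\sum_i|(S+2^i)\setminus S|\ge|S|/2$. So at least $\delta|S|$ listed pairs have exactly one vertex in $S$.

Join the pairs using Lemma~\ref{lem:route} with $\alpha=\lambda$, and let $J$ be the union of the paths. They are edge-disjoint, so at least $\delta|S|$ edges of $J$ leave $S$. The maximum degree of $J$ is at most $2\delta(\log n)^{14}\le\delta T$.
\end{proof}

There are too many subsets of a random set for a direct union bound. We get around this by describing each poorly expanding set, approximately, by a small sample of its vertices.

\begin{lemma}\label{lem:sample}
Let $J$ be tidy, and let $W$ contain each of its vertices independently with probability $1/T$. With probability at least $1-n^{-5}$, the graph $J[W]$ is a $(T^{-8},T^{48})$-expander.
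\end{lemma}

\begin{proof}
For $Q\subseteq V(J)$, let $S(Q)=\{v:d(v,Q)\ge d(v)/(5T^6)\}$. We first show that, with probability at least $1-n^{-5}$, both of the following hold.
\begin{enumerate}
\item[(a)] Every vertex $v$ satisfies $d(v,W)\ge d(v)/2T$.
\item[(b)] If $Q\ne\emptyset$ and $\sigma:=\sigma(S(Q))\ge T^5|Q|/4$, then at least $\delta\sigma/(4T^2)$ edges of $J[W]$ have exactly one end in $S(Q)$.
\end{enumerate}
Property (a) fails with probability at most $n^{-6}$, by Chernoff's bound. For (b), fix $Q$. By K\H{o}nig's theorem, the edges of $J$ leaving $S(Q)$ split into $\delta T$ matchings. There are at least $\delta\sigma$ such edges, so at least $\delta\sigma/2$ of them lie in matchings of size at least $\sigma/2T$. For one such matching, the probability that less than a $1/(2T^2)$ fraction of its edges lie inside $W$ is at most
\[
\exp\big(-\sigma/(16T^3)\big)\le\exp\big(-T^2|Q|/64\big)\le n^{-10|Q|}.
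\]
There are at most $n^2$ such matchings, so (b) fails with probability at most $\sum_{q\ge1}n^{q}n^2n^{-10q}\le2n^{-7}$.

Assume (a) and (b). Let $U\subseteq W$ satisfy $1\le|U|\le|W|/2$, and suppose that fewer than $\delta|U|/T^6$ edges join $U$ to $W\setminus U$. Let $Y$ be the set of vertices $v\in W$ that are incident with at least $d(v)/(50T)$ of these edges. Then $|Y|\le100|U|/T^5$. By (a),
\[
d(v,U)\ge0.48\,d(v)/T\quad\text{for }v\in U\setminus Y,
\qquad
d(v,U)\le0.02\,d(v)/T\quad\text{for }v\in W\setminus(U\cup Y).
\]
Let $Q$ contain each vertex of $U$ independently with probability $T^{-5}$. By Markov's inequality and Chernoff's bounds, there is an outcome in which $|Q|\le2|U|/T^5$ and $S(Q)$ agrees with $U$ on $W\setminus Y$. For this outcome, $Q\ne\emptyset$ and $\sigma(S(Q))\ge|U|/2\ge T^5|Q|/4$.

By (b), at least $\delta|U|/(8T^2)$ edges of $J[W]$ have exactly one end in $S(Q)$. However, each of them joins $U$ to $W\setminus U$ or touches $Y$. So their number is at most $\delta|U|/T^6+\delta T|Y|\le101\delta|U|/T^4$, a contradiction.

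Thus at least $T^{49}|U|$ edges of $J[W]$ leave every such $U$. After any $T^{48}|U|$ edges are deleted, $U$ still has at least $T^{49}|U|/(2\delta T)\ge T^{-8}|U|$ neighbours in $J[W]$.
\end{proof}

\subsection{Paths through each colour class}

\begin{lemma}\label{lem:router}
Let $\cK$ be a family of edge-disjoint nontrivial $(\lambda,T^{60})$-expanders in a graph on $n$ vertices. There is a colouring of the vertices, with colour classes $V_1,\dots,V_T$, for which the following holds. For each $K\in\cK$ and $t\in[T]$ there is a subgraph $R_t(K)\subseteq K$ consisting of edges inside $V_t$ and, for each $v\in V(K)\setminus V_t$, of $T^3$ edges from $v$ to $V_t$, called the \emph{$t$-spokes at $v$}. Moreover:
\begin{enumerate}
\item[(1)] $|K|/2T\le|V(K)\cap V_t|\le2|K|/T$.
\item[(2)] The graphs $R_1(K),\dots,R_T(K)$ are edge-disjoint, and have at most $T^{56}|K|$ edges in total.
\item[(3)] Take any list of pairs of distinct vertices in $V(K)\setminus V_t$, and assign to each occurrence of a vertex its own $t$-spoke at that vertex. Then the pairs can be joined by edge-disjoint paths in $R_t(K)$, each having its interior in $V_t$ and the assigned spokes as its first and last edges.
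\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cK\ne\emptyset$, so $T\le n$. For each $K$, take a tidy spanning subgraph $J_K$. Orient it so that every vertex $v$ has out-degree at least $\lfloor d(v)/2\rfloor\ge\delta/3$, using an Euler tour after joining a new vertex to the vertices of odd degree.

Colour the vertices independently and uniformly at random. There are at most $n^3$ pairs $(K,t)$. By Lemma~\ref{lem:sample} and Chernoff's bounds, we can fix a colouring such that, for all $K$ and $t$, property (1) holds, $J_K[V_t]$ is a $(T^{-8},T^{48})$-expander, and every vertex of $J_K$ has at least $\delta/6T$ out-neighbours in $V_t$.

Fix $K$ and $t$. Let each $v\in V(K)\setminus V_t$ spread a weight of $T^3$ evenly over its out-edges into $V_t$. Each edge gets weight at most $6T^4/\delta\le1$, so each vertex of $V_t$ receives at most $6T^5\le T^6$. By the integrality theorem for flows, we can choose $T^3$ of these out-edges at each $v$ so that each vertex of $V_t$ lies on at most $T^6$ chosen edges. These are the $t$-spokes. Let $R_t(K)$ consist of them and of $J_K[V_t]$. Every edge of $R_t(K)$ has its head in $V_t$, which gives (2).

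For (3), replace each pair by the other ends of its two spokes, and ignore it if these coincide. Each vertex occurs at most $T^6$ times in the new list. So Lemma~\ref{lem:route} applies to $J_K[V_t]$, with $\alpha=T^{-8}$ and $D=T^6$.
\end{proof}

\section{Proof of Lemma~\ref{lem:absorb}: decomposing expanders}\label{sec:absorb}

We first finish the members of $\cQ$. We then decompose most of what is left of each expander into paths, and complete these through two reserved sets of colours.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Apply Lemma~\ref{lem:router}. Fix disjoint sets $\Gamma_1$ and $\Gamma_2$ of $81h$ colours each, and call their members \emph{reserved}. A \emph{request} of colour $t$ in $K$ is a pair of distinct vertices of $V(K)\setminus V_t$, to be joined in $R_t(K)$ through $V_t$. By Lemma~\ref{lem:router}(2) and (3), any collection of requests can be met edge-disjointly if, for each $K$ and $t$, no vertex is in more than $T^3$ requests of colour $t$ in $K$.

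The following procedure \emph{completes} a path $P$ with both ends in some $K\in\cK$, given $81h$ colours that do not appear on $P$. Take the ends of $P$ as two branch vertices for $H^+$. Choose the other branch vertices in $K$, all from the class of one of the given colours, always taking the vertices of that class that have been chosen least often in $K$. Assign distinct colours from the remaining $80h$ to the edges of $H^+$. For each edge, make a request of its colour between the corresponding branch vertices. Once the requests are met, we have a subdivision of $H^+$ with $P$ as an ear. By Lemma~\ref{lem:ear}, their union contains a piece that contains $P$.

If $q$ paths are completed in $K$ using one class for the branch vertices, then Lemma~\ref{lem:router}(1) shows that each vertex of this class is chosen at most
\begin{equation}\label{eq:load}
32hTq/|K|+1
\end{equation}
times.

\paragraph{Finishing the members of $\cQ$.}
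Each $Q\in\cQ$ has at most $T/4$ vertices and at most $T/8$ gaps. So we can give it one colour for each gap and $81h$ further colours, all distinct, unreserved and absent from $Q$. Assign each gap to a member of $\cK$ that contains it.

If joining the gaps turns $Q$ into a cycle, make a request for every gap but one, each in its own colour. Meeting these requests turns $Q$ into a path whose ends form the last gap. We complete this path using the $81h$ further colours. If joining the gaps does not give a cycle, make a request for every gap. Meeting these requests turns $Q$ into a subdivision of $H$ that is a piece.

Each $Q$ makes at most one request of each colour, and at most $T|K|$ paths are completed in $K$. By \eqref{eq:load}, a vertex is in at most $T+32hT^2+1\le T^3$ requests of any one colour in $K$. So all requests can be met. We obtain $|\cQ|$ edge-disjoint pieces that cover $\cQ$. Within each $K$, they use only edges of the graphs $R_t(K)$ with $t$ unreserved.

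\paragraph{Decomposing the rest of an expander.}
Fix $K\in\cK$ and write $m=|K|$. Let $W_i$ be the set of vertices of $K$ with a colour in $\Gamma_i$, and let $W=W_1\cup W_2$. Then $|W|\le324hm/T$. Set aside all edges of $K[W]$. Also set aside two $t$-spokes at each $v\in V(K)\setminus W$, for each reserved colour $t$. None of these edges has been used so far.

Every other unused edge of $K$ avoids $W_1$ or avoids $W_2$. Split these edges into two graphs, the $i$th of which avoids $W_i$, and decompose each into at most $m$ paths by Corollary~\ref{cor:lovasz}. Complete each path of the $i$th graph using the colours in $\Gamma_i$.

A vertex outside $W$ is in at most two requests of each colour, so the spokes set aside for it suffice. By \eqref{eq:load}, a vertex of $W$ is in at most $32hT+1\le T^3$ requests of each colour, and its spokes of reserved colours all lie in $K[W]$. Thus all requests can be met using only edges that were set aside. This gives at most $2m$ pieces that cover the paths.

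The edges of $K$ still unused are at most $324hm$ spokes and a subgraph of $K[W]$. The spokes cost at most $324m$. By Corollary~\ref{cor:greedy}, the subgraph costs at most $5000|W|\log n\le m$. So the cost incurred for $K$ is at most $327m$, and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:split}: reducing to small or sparse graphs}\label{sec:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Call a piece \emph{useful} if it has at least $\ell$ edges, and has either no switch or at most $\ell^4$ vertices. Remove a maximal family of edge-disjoint useful pieces. It has at most $e(G)/\ell$ members. Apply Lemma~\ref{lem:decompose} with $s=0$ to the remaining graph, and let $\cB$ consist of the blocks of the nontrivial expanders obtained. The blocks $B$ of a connected graph $K$ satisfy $\sum(|B|-1)=|K|-1$, so the bound on $\sum_{B\in\cB}(|B|-1)$ holds.

It remains to consider one of the expanders $K$ with $|K|>\ell^4$, and to show that each of its blocks is small or sparse. We begin with a depth-first search argument, as in Krivelevich \cite{Kriv}.

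\begin{claim}
$K$ has a cycle $C$ of length at least $2\ell^3$.
\end{claim}

\begin{proof}
In a depth-first search tree of $K$, let $v$ be a deepest vertex whose subtree has more than $|K|/2$ vertices. Some union $U$ of subtrees rooted at children of $v$ satisfies $|K|/4\le|U|\le|K|/2$. All of $N(U)$ lies on the tree path from the root to $v$, and $|N(U)|\ge\lambda|K|/4\ge2\ell^3$. Start at the vertex of $N(U)$ closest to the root, follow the tree to $v$, and return through $U$.
\end{proof}

Let $B$ be the block containing $C$. Any other block $B'$ is separated from $B$ by a cut vertex $z$. Consider the two components of $K-z$ that contain $B-z$ and $B'-z$. The smaller one has at most one neighbour, so it has at most $1/\lambda$ vertices. It cannot be the one containing $B-z$, and hence $|B'|\le1/\lambda+1\le\ell^4$. So we only need to prove that $e(B)\le4000h|B|$.

\begin{claim}\label{claim:ear}
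Every subgraph $F\subseteq B$ with $2\le|F|\le\ell^2$ has an ear in $B$ of length at least $\ell$.
\end{claim}

\begin{proof}
If $C$ has at least two vertices in $F$, they cut $C$ into at most $\ell^2$ arcs, and we take the longest. Otherwise, by $2$-connectivity, there are two disjoint paths from $F$ to $C$ that meet $F$ and $C$ only at their respective ends. If $F$ and $C$ share a vertex, we take one of the paths to be that vertex. Join the two paths by the longer arc of $C$.
\end{proof}

\begin{claim}
$B$ has no switch.
\end{claim}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:switch}, $B$ contains a cycle with a switch. If it is shorter than $\ell$, add an ear given by Claim~\ref{claim:ear} and apply Lemma~\ref{lem:switch} again. So $B$ has a cycle of length at least $\ell$ with a switch. This cycle is not useful, so it has more than $\ell^4$ vertices. Take a subpath $P$ of it, of length $\ell$, with a switch in its interior. Let $x$ and $y$ be the ends of $P$, and let $Z$ be its interior.

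The vertices $x$ and $y$ are in the same component of $K-Z$. Grow a ball around $x$ in $K-Z$. Until it reaches $y$, it gains at least one vertex at each step. Once it has at least $2\ell/\lambda$ vertices, it grows by a factor of at least $1+\lambda/2$ at each step, until it has more than $|K|/2$ vertices. So within
\[
\lceil2\ell/\lambda\rceil+\lceil2/\lambda\rceil\lceil\log n\rceil\le\ell^2/2
\]
steps it contains $y$ or has more than $|K|/2$ vertices. The same holds with $x$ and $y$ exchanged. Hence $K-Z$ contains a path of length at most $\ell^2$ from $x$ to $y$. With $P$ it forms a useful piece, a contradiction.
\end{proof}

Now suppose that $e(B)>4000h|B|$. By Lemma~\ref{lem:long}, $B$ contains a subdivision $S$ of $H^+$. Either $S$ has a subdivided edge of length at least $\ell$, or $|S|\le16h+80h\ell\le\ell^2$ and Claim~\ref{claim:ear} gives an ear of length at least $\ell$. In both cases, Lemma~\ref{lem:ear} gives a piece in $B$ with at least $\ell$ edges. It has no switch, so it is useful, a contradiction.
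\end{proof}

\section{Proof of Lemma~\ref{lem:large}: subdivisions of large graphs}\label{sec:large}

When $h$ is large, we can afford to discard every edge reserved for routing. On the other hand, there are too few colours to build subdivisions edge by edge. Instead, we find whole pieces in advance and insert one path into each.

A \emph{handle} of a piece $S$ is a path of length one or two in $S$ whose vertices have degree $2$ in $S$. If $S$ is not a subdivision of $H$, we also require that some switch of $S$ lies outside the handle. Replacing a handle by a longer path with the same ends, otherwise disjoint from $S$, gives another piece.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $T=\lceil(\log n)^{15}\rceil$, so that $6T^{60}\log n\le h$. Lemma~\ref{lem:decompose} gives $(\lambda,T^{60})$-expanders of total order at most $2n$ that cover all but $hn$ edges. So it suffices to show that a nontrivial such expander $K$, on $m$ vertices, has cost $O(m)$.

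Apply Lemma~\ref{lem:router} to $\{K\}$, and set aside $R_1(K),\dots,R_6(K)$. These have at most $hm$ edges, so those that remain unused will cost at most $m$. Split the other edges of $K$ into graphs $K_1,K_2,K_3$, where $K_i$ has no vertex of colour $2i-1$ or $2i$.

For $F\subseteq K$, let $\nu(F)$ be the largest size of a family of edge-disjoint pieces in $F$, each with a chosen handle, such that no vertex is an end of more than $T$ chosen handles. Deleting a vertex from $F$ cannot increase $\nu(F)$, and decreases it by at most $m$.

\begin{claim}\label{claim:poor}
If $\nu(F)\le3m$, then $\cost(F)=O(m)$.
\end{claim}

\begin{proof}
Remove a largest family from $F$. Let $Y$ be the set of vertices that are ends of $T$ chosen handles, so $|Y|\le6m/T$. By Corollary~\ref{cor:greedy}, the remaining edges inside $Y$ cost at most $m$. Suppose that at least $4000hm$ other edges remain. By Lemmas~\ref{lem:long} and~\ref{lem:ear}, they contain a piece with a path of length $1000h$ whose interior vertices have degree $2$ in the piece.

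Choose four consecutive interior vertices of this path. If the piece is not a subdivision of $H$, choose them so as to avoid one of its switches. No two consecutive vertices among the four lie in $Y$, so they span a handle with both ends outside $Y$. We could then enlarge the family, a contradiction. Hence $\cost(F)\le3m+m+4000m$.
\end{proof}

\begin{claim}\label{claim:balance}
Each $K_i$ decomposes into three pairs $(F,F')$ of graphs, such that in each pair $F$ and $F'$ are vertex-disjoint and $|\nu(F)-\nu(F')|\le2m$.
\end{claim}

\begin{proof}
Start with $X=\emptyset$ and $Y=V(K_i)$, and move the vertices from $Y$ to $X$ one at a time. The difference $\nu(K_i[X])-\nu(K_i[Y])$ starts nonpositive, ends nonnegative, and changes by at most $2m$ at each step. Stop when its absolute value is at most $2m$. The first pair is $(K_i[X],K_i[Y])$.

For partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$, write $\nu_{ab}=\nu(K_i[X_a,Y_b])$, and put $\varphi=\nu_{11}-\nu_{22}$ and $\psi=\nu_{12}-\nu_{21}$. Start with $X_1=Y_2=\emptyset$, where $\varphi=0$ and $\psi\le0$. Repeat the following step until $X_2=Y_1=\emptyset$, where $\psi\ge0$. If $\varphi\le0$ and $X_2\ne\emptyset$, move a vertex from $X_2$ to $X_1$; otherwise, move a vertex from $Y_1$ to $Y_2$. The step is always possible, because $Y_1=\emptyset$ implies $\varphi\le0$.

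Each step changes $\varphi$ and $\psi$ by at most $2m$. A step of the first kind is taken only when $\varphi\le0$, and does not decrease $\varphi$. A step of the second kind is taken only when $\varphi\ge0$ (note that $X_2=\emptyset$ implies $\varphi\ge0$), and does not increase $\varphi$. So $|\varphi|\le2m$ throughout. At some moment we also have $|\psi|\le2m$. At that moment, take the pairs $(K_i[X_1,Y_1],K_i[X_2,Y_2])$ and $(K_i[X_1,Y_2],K_i[X_2,Y_1])$.
\end{proof}

Consider a pair $(F,F')$ from $K_i$. If $\nu(F)<m$ or $\nu(F')<m$, then both graphs have cost $O(m)$, by Claims~\ref{claim:balance} and~\ref{claim:poor}.

Otherwise, take $m$ pieces with handles in each of $F$ and $F'$, as in the definition of $\nu$. Decompose the rest of each graph into at most $m$ paths, by Corollary~\ref{cor:lovasz}. Assign the paths in $F$ to distinct pieces in $F'$, and the paths in $F'$ to distinct pieces in $F$. Suppose that a path with ends $x,y$ is assigned to a piece whose handle has ends $a,b$. Join $x$ to $a$ through colour $2i-1$, and $y$ to $b$ through colour $2i$. Over the six graphs that form $K_i$, a vertex is used at most $6(T+2)\le T^3$ times for each colour. So Lemma~\ref{lem:router} provides all these connections edge-disjointly.

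The path and its two connections form a path from $a$ to $b$ that is otherwise disjoint from the piece, and we substitute it for the handle. In this way $F\cup F'$ is covered by $2m$ pieces and at most $4m$ single edges. There are nine pairs in all, so $\cost(K)=O(m)$.
\end{proof}

\section{Conclusion}

We have shown that $f(n,H)$ exceeds $\ex(n,TH)$ by at most $Cn$, for all $H$. Our constant $C$ is very large, and we made no attempt to reduce it. It would be interesting to know the best possible value, and whether $f(n,H)=\ex(n,TH)$ when $H$ is a large clique and $n$ is large.

Our argument gives no control over the lengths of the subdivided edges. It is natural to ask whether $O_H(n)$ single edges and \emph{balanced} subdivisions of $H$, in which all subdivided edges have the same length, suffice to decompose every $n$-vertex graph. The proof of Lemma~\ref{lem:split} does not extend to that setting, since it lengthens only one subdivided edge.

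\end{document}
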